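\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{co}[tm]{Corollary}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{df}[tm]{Definition}
\newtheorem{re}[tm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cI}{\mathcal I}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\bs}{\mathbf s}
\newcommand{\bL}{\overline L}
\newcommand{\ep}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle_T}

\begin{document}

\title{Failure of the Liggett--Spitzer classification\\
for exclusion processes of simple random walks\\
via nonlinear circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the exclusion process of simple random walks on an infinite graph of
bounded degree. If the graph is regular, a theorem of Liggett and Spitzer identifies
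the extremal stationary measures with the harmonic functions taking values in $[0,1]$.
We prove that, without regularity, these two objects can be prescribed independently
of each other, already on graphs of maximal degree three. In particular, the Liouville
property is neither necessary nor sufficient for all stationary measures to be
reversible. This remains true for the walk of a single hole and for the equilibrium
conductances at every density. Combining the basic coupling with a separation of
scales, we determine all stationary measures on a class of graphs built from expanders
and long paths, in terms of a nonlinear Kirchhoff equation. The proof uses no duality.
\end{abstract}

\section{Introduction}

The description of the {\it stationary measures} is one of the first problems raised
by an infinite particle system with a conservation law. Reversible stationary measures
represent equilibrium and are often explicit. The other ones represent steady states
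maintained by an exchange of particles with infinity, and their existence depends on
the large-scale geometry of the underlying space.

The {\it exclusion process}, introduced by Spitzer \cite{Spi70}, is the standard model
for this problem. Particles on a countable set jump according to a transition kernel
$p(x,y)$, and jumps to occupied sites are suppressed. For a symmetric irreducible
kernel, the problem was solved by Liggett \cite{Lig73,Lig74} and Spitzer \cite{Spi74}:
the extremal stationary measures are in one-to-one correspondence with the
$p$-harmonic functions taking values in $[0,1]$ (see \cite[Section VIII.1]{Lig85}).
Consequently, all stationary measures are reversible if and only if $p$ has the
{\it Liouville property}, that is, all bounded harmonic functions are constant.

The proof of this theorem rests on self-duality, which is lost for general
non-symmetric kernels. For these, the classification problem has remained open outside
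special families. Translation invariant kernels on $\mathbb Z$ were treated by Liggett
\cite{Lig76} and by Bramson, Liggett and Mountford \cite{BLM02}. Bramson and Liggett
\cite{BL05} began the study of $\mathbb Z^d$, and Amir, Bahadoran, Busani and Saada
\cite{ABBS21} considered multilane models. The kernels closest to the symmetric ones
are the {\it reversible} kernels. Liggett \cite{Lig76} settled the positive recurrent
case. Jung \cite{Jun03} determined when the reversible product measures are extremal,
classified the stationary measures for several reversible kernels on $\mathbb Z$, and
asked which kernels admit a non-reversible stationary measure. Chayes and Liggett
\cite{CL07} studied this question for nearest-neighbor kernels on $\mathbb Z$. In the
transient case, Jung \cite{Jun04} considered kernels which are symmetric except at
finitely many pairs of sites.

In the present paper, we take for $p$ the simple random walk on a graph of bounded
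degree. This kernel is reversible, and its reversible measure is bounded above and
below. There is thus no drift of the kind that produces non-reversible stationary
measures on $\mathbb Z$, and the following question arises.
\begin{quote}
Does the Liggett--Spitzer classification extend from regular graphs to graphs of
bounded degree? In particular, does the Liouville property decide whether a
non-reversible stationary measure exists?
\end{quote}

Our main result (Theorem \ref{main}) gives a negative answer, and shows that the two
sides of the correspondence are independent. Given any two infinite graphs $G_1$ and
$G_2$, we construct a graph $G$ of maximal degree three which has the bounded harmonic
functions of $G_1$, while its extremal stationary measures are parametrized by the
$[0,1]$-valued harmonic functions of $G_2$. Both implications of the Liouville
criterion therefore fail (Corollary \ref{co1}). One might try to repair the criterion
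by using the walk of a single hole, or the conductances given by the equilibrium jump
frequencies at some density. Our theorem covers all of these simultaneously. We also
show that the set of densities at which non-reversible stationary measures occur can
be prescribed (Corollary \ref{co2}). For a symmetric kernel, they occur either in
every interval of densities or in none.

There are two difficulties. First, the mean current across an edge whose endpoints
have different degrees contains a quadratic term, so that the equations for the
correlation functions do not close. Our graphs consist of expanders joined by long
paths, and we use test functions which are constant across the edges of this kind.
This leads to a nonlinear Kirchhoff equation for the densities of the expanders. That
equation holds only approximately, whereas a classification is an exact statement. We
close the gap by a uniqueness argument for the coupled process (Theorem \ref{real}).
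Second, we need a Kirchhoff equation whose solutions are unrelated to those of all its
linearizations at constants. For this purpose we construct a finite circuit with two
inputs whose output always stays close to the second input, although to first order
at every constant it follows the first one (Lemma \ref{switch}).

Let us compare our result with the instability theorem of T.~Lyons \cite{Lyo87} (see
also \cite{Ben91,BS96}). He showed that a bounded change of conductances can destroy
the Liouville property. By the Liggett--Spitzer theorem, two comparable symmetric
kernels may then have different sets of stationary measures. This compares two linear
problems. Here there is a single kernel, all the associated linear problems have the
same answer, and the discrepancy is caused by the interaction. We do borrow from the
examples in \cite{Ben91,BS96} the idea of amplifying a small bias through the law of
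large numbers (Lemma \ref{selector}). The elimination of discrepancies of opposite
signs in the basic coupling is due to Liggett \cite{Lig76}, and its use for local
equilibrium follows Rezakhanlou \cite{Rez91} (see also \cite{KL99}).

Section 2 introduces the process and the Kirchhoff equation, and states the results.
Section 3 contains the probabilistic part of the proof. We build the graph in Section
3.1, prove the coupling estimates in Section 3.2, and fix the scales in Section 3.3.
The stationary measures are characterized in Section 3.4, and the main results are
deduced in Section 3.5. Section 4, which is independent of Section 3, constructs the
circuits.

\medskip
\noindent{\bf Notation.}
\begin{itemize}
\item $\sharp A$ is the number of elements of $A$, and $\|\cdot\|$ is the supremum
norm. The letter $C$ stands for absolute constants.
\item Functions and configurations are ordered pointwise, and probability measures
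are ordered stochastically. Sets of functions carry the topology of pointwise
convergence, and sets of measures carry the weak topology.
\item An {\it order homeomorphism} is a homeomorphism which preserves the order in
both directions. For vector spaces of bounded functions, $\cH\cong\cH'$ means that
there is a linear bijection which fixes the constants and preserves the order in both
directions.
\item For a sequence of maps $(\Phi_n)$, we write
$\Phi_{n,k}=\Phi_n\circ\cdots\circ\Phi_{k-1}$. An {\it orbit} of $(\Phi_n)$ is a
sequence $(s_n)_{n\ge0}$ such that $s_n=\Phi_n(s_{n+1})$ for all $n$.
\end{itemize}

\section{Model and main results}

\subsection{Graphs and harmonic functions}

Unless stated otherwise, a graph $G=(S,E)$ is simple, infinite, connected and locally
finite. The simple random walk has the kernel $p(x,y)=1/\deg x$ for $y\sim x$. We
denote by $\cH(G)$ the space of its bounded harmonic functions, and by
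$\cH^{[0,1]}(G)$ the set of those with values in $[0,1]$. We call $G$ {\it subcubic}
if all degrees are at most three.

For $d\in\{1,2,3\}$ and $r\in[0,1]$, put
\[
\theta_d(r):=\frac{3}{3-(3-d)r},\qquad \psi_d(r):=r\,\theta_d(r).
\]
Then $\theta_3=1$, $1\le\theta_2\le 3/2$, and
\begin{equation}\label{secant}
\psi_d(r)-\psi_d(r')=\theta_d(r)\theta_d(r')(r-r').
\end{equation}
On a subcubic graph, we define the conductances
\[
c_r(x,y):=\theta_{\deg x}(r)\,\theta_{\deg y}(r),\qquad x\sim y.
\]
A function $h$ is {\it $c_r$-harmonic} at $x$ if
$\sum_{y\sim x}c_r(x,y)(h(y)-h(x))=0$. Let $\cH_r(G)$ be the space of bounded
functions which are $c_r$-harmonic everywhere. Since $c_0=1$, we have
$\cH_0(G)=\cH(G)$.

\subsection{Exclusion process on a subcubic graph}

The exclusion process $(\eta_t)_{t\ge0}$ on a subcubic graph $G$ is the Feller process
on $\{0,1\}^S$ whose generator acts on local functions by $L=\sum_{xy\in E}L_{xy}$,
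where
\[
L_{xy}f(\eta)=\big\{p(x,y)\eta(x)(1-\eta(y))+p(y,x)\eta(y)(1-\eta(x))\big\}
\big(f(\eta^{xy})-f(\eta)\big)
\]
and $\eta^{xy}$ is obtained by exchanging $\eta(x)$ and $\eta(y)$. Let $\cI$ be the
compact convex set of stationary probability measures, and $\cI_e$ the set of its
extreme points. We use the following facts from \cite[Chapters I and VIII]{Lig85}. A
measure $\mu$ is stationary if and only if $\int Lf\,d\mu=0$ for all local $f$. Hence
every weak limit of time averages over intervals $[0,T_n]$ with $T_n\to\infty$ is
stationary, even if the initial law depends on $n$. Moreover, the evolution preserves
the stochastic order.

For $r\in[0,1]$, let $\nu_r$ be the product measure with
\[
\nu_r\big(\eta(x)=1\big)=\frac{\deg x}{3}\,\psi_{\deg x}(r).
\]
Thus $r$ is the density at the vertices of degree three. For $x\sim y$ we have
\begin{equation}\label{balance}
p(x,y)\,\nu_r\big(\eta(x)=1,\ \eta(y)=0\big)=\tfrac13\,r(1-r)\,c_r(x,y),
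\end{equation}
which is symmetric in $x$ and $y$. Therefore $\nu_r$ is reversible. By
\eqref{balance}, $c_r$ is proportional to the equilibrium jump frequency when $0<r<1$.
The endpoints $c_0$ and $c_1(x,y)=9/(\deg x\deg y)$ are the conductances of a single
particle and of a single hole.

\subsection{Circuits and the Kirchhoff equation}

\begin{df}
A circuit $\cC$ consists of non-empty finite sets $V_0,V_1,\dots$, called layers, and
finite sets of arcs $A_0,A_1,\dots$. An arc $a\in A_n$ has a tail $a^-\in V_n$, a head
$a^+\in V_{n+1}$ and a type $d(a)\in\{2,3\}$. Parallel arcs are allowed. We require
that every vertex be the tail of some arc, and that the underlying undirected graph be
connected.
\end{df}

For $s\in[0,1]^{V_{n+1}}$ and $v\in V_n$, let $\Gamma_n(s)(v)$ be the unique solution
$u\in[0,1]$ of the {\it Kirchhoff equation}
\begin{equation}\label{kirchhoff}
\sum_{a:\,a^-=v}\big\{\psi_{d(a)}(s(a^+))-\psi_{d(a)}(u)\big\}=0.
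\end{equation}
The map $\Gamma_n:[0,1]^{V_{n+1}}\to[0,1]^{V_n}$ is smooth and order preserving. Since
$1\le\psi_d'\le9/4$ for $d=2,3$, it satisfies
\begin{equation}\label{gamma}
\min s\le\Gamma_n(s)\le\max s,\qquad\|\Gamma_n(s)-\Gamma_n(s')\|\le3\|s-s'\|.
\end{equation}
Its Jacobian at the constant $r$ is the stochastic matrix
\[
\Lambda^r_n(v,v')=\sum_{a:\,a^-=v,\ a^+=v'}\theta_{d(a)}(r)^2\Big/
\sum_{a:\,a^-=v}\theta_{d(a)}(r)^2 .
\]
We denote by $\cS(\cC)$ the compact set of orbits $\bs=(s_n)$ of $(\Gamma_n)$, and by
$\cH_r(\cC)$ the space of bounded orbits of $(\Lambda_n^r)$. Orbits are regarded as
functions on $\bigcup_nV_n$. The next theorem is proved in Section 4.

\begin{tm}\label{circuit}
{\rm(i)} For any graphs $G_1$ and $G_2$, there is a circuit $\cC$ such that
$\cH_r(\cC)\cong\cH(G_1)$ for every $r\in[0,1]$, and such that there is an order
homeomorphism from $\cS(\cC)$ onto $\cH^{[0,1]}(G_2)$ which fixes the constants.

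{\rm(ii)} For any open set $U\subset(0,1)$, there is a circuit $\cC$ with the
following property. For $0\le r<r'\le1$, the set $\cS(\cC)$ contains a non-constant
element with values in $[r,r']$ if and only if $[r,r']\cap U\neq\emptyset$.
\end{tm}

\subsection{Main results}

\begin{tm}\label{main}
Let $G_1$ and $G_2$ be infinite, connected, locally finite graphs. Then there is a
connected subcubic graph $G$ with the following properties.
\begin{enumerate}
\item[\rm(i)] $\cH_r(G)\cong\cH(G_1)$ for every $r\in[0,1]$. In particular,
$\cH(G)\cong\cH(G_1)$.
\item[\rm(ii)] There is an order homeomorphism $\alpha\mapsto\mu_\alpha$ from
$\cH^{[0,1]}(G_2)$ onto the set $\cI_e$ of the exclusion process on $G$. If $\alpha$
is the constant $r$, then $\mu_\alpha=\nu_r$. If $\alpha$ is not constant, then
$\mu_\alpha$ is not reversible.
\end{enumerate}
\end{tm}

\begin{co}\label{co1}
{\rm(i)} There is a subcubic graph $G$ such that $\cH_r(G)$ consists of the constants
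for every $r\in[0,1]$, but $\cI_e$ contains uncountably many non-reversible measures.

{\rm(ii)} There is a subcubic graph $G$ such that $\cH_r(G)$ is infinite dimensional
for every $r\in[0,1]$, but $\cI_e=\{\nu_r;\ 0\le r\le1\}$.
\end{co}

\begin{co}\label{co2}
For any open set $U\subset(0,1)$, there is a subcubic graph with the following
property. For $0\le r<r'\le1$, a non-reversible stationary measure $\mu$ with
$\nu_r\le\mu\le\nu_{r'}$ exists if and only if $[r,r']\cap U\ne\emptyset$.
\end{co}

These statements follow from Theorem \ref{circuit} and from the next theorem, by which
every circuit is realized by an exclusion process.

\begin{tm}\label{real}
For every circuit $\cC$, there is a connected subcubic graph $G$ with the following
properties.
\begin{enumerate}
\item[\rm(i)] $\cH_r(G)\cong\cH_r(\cC)$ for every $r\in[0,1]$.
\item[\rm(ii)] There is an order homeomorphism $\bs\mapsto\mu_{\bs}$ from $\cS(\cC)$
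onto $\cI_e$ which sends the constant $r$ to $\nu_r$. The measure $\mu_{\bs}$ is
reversible only if $\bs$ is constant.
\end{enumerate}
\end{tm}

\begin{re}
The graphs constructed here are very inhomogeneous. Our results do not decide whether
the Liouville criterion holds within smaller classes, such as quasi-transitive graphs.
\end{re}

\section{Proof of Theorems \ref{main} and \ref{real}}

Fix a circuit $\cC$. We replace each vertex of $\cC$ by a large expander, called a
hub, and each arc by many long paths, called wires. A wire of type $d$ and length
$\ell$ between hubs of densities $r$ and $r'$ carries a mean current close to
$(\psi_d(r)-\psi_d(r'))/(3\ell)$. The total conductances increase rapidly with the
layer, so that conservation of particles in a hub gives \eqref{kirchhoff} up to a
small error. We make this precise, and then show that the resulting orbit determines
the stationary measure.

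\subsection{Construction of the graph}

There are finite $3$-regular graphs of arbitrarily large size whose spectral gaps are
bounded away from zero (see \cite{HLW06}). We fix such a sequence, and $N$ always
denotes the size of one of its members. For $b\ge1$ and large $N\ge b$, we choose $b$
edges of the member of size $N$, in such a way that their mutual distances tend to
infinity as $N\to\infty$ with $b$ fixed. We subdivide each chosen edge by one new
vertex, called a {\it contact}. The resulting graph $H$ is the {\it hub} with
parameters $(N,b)$. Note that $N\le\sharp H\le2N$.

Put $\Delta_Hf(x)=\frac13\sum_{y\in H,\,y\sim x}(f(y)-f(x))$, and let $q_t(x,y)$ be
the symmetric kernel of $e^{t\Delta_H}$. Subdividing edges once changes the Poincar\'e
constant by at most a bounded factor. Hence the spectral gap of $-\Delta_H$ is at
least an absolute constant $\gamma>0$, and $|q_t(x,y)-1/\sharp H|\le e^{-\gamma t}$.
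For a contact $x$, define
\[
w_x(y):=\int_0^Kq_t(x,y)\,dt\ge0,\qquad K:=(\log N)^2 .
\]
Then
\begin{equation}\label{green1}
\sum_{y\in H}w_x(y)=K,\qquad \Delta_Hw_x=q_K(x,\cdot)-{\bf 1}_{\{x\}}.
\end{equation}

\begin{lm}\label{green}
As $N\to\infty$ with $b$ fixed, we have, for distinct contacts $x$ and $x'$,
\[
\sum_{y\in H}\big|q_K(x,y)-1/\sharp H\big|\to0,\qquad w_x(x)\le C,\qquad w_x(x')\to0.
\]
\end{lm}

\begin{proof}
The first sum is at most $2Ne^{-\gamma K}$, and $w_x(x)\le K/N+1/\gamma$. Let $\Pi_t$
be a Poisson variable with mean $t$. For every $t>0$,
\[
w_x(x')\le t\,\mathbb P\big(\Pi_t\ge{\rm dist}_H(x,x')\big)+K/N+e^{-\gamma t}/\gamma .
\]
We let $N\to\infty$ and then $t\to\infty$.
\end{proof}

A {\it wire} of type $2$ and length $\ell$ is a path $z_0,\dots,z_\ell$. A wire of
type $3$ is the same path with one leaf attached to every $z_i$. We attach a wire by
joining $z_0$ and $z_\ell$ to contacts of two hubs. Every $z_i$ in a wire of type $d$
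then has degree $d$.

Let $\ell_n,M_n,N_n$, $n\ge0$, be positive integers, to be chosen in Section 3.3. We
replace every arc $a\in A_n$ by $M_n$ wires of type $d(a)$ and length $\ell_n$. We
replace every $v\in V_n$ by a hub $H_v$ with parameters $(N_n,b_v)$, where $b_v$ is
the number of wires belonging to the arcs incident to $v$. The wires of $a$ are
attached to $H_{a^-}$ and $H_{a^+}$, and every contact is used exactly once. This
defines a connected subcubic graph $G$ in which all hub vertices have degree three.

Let $\rho_H(\eta)$ be the average of $\eta$ over a hub $H$, and put
$\rho_n(\eta):=(\rho_{H_v}(\eta))_{v\in V_n}$.

\subsection{Coupling estimates}

In the {\it basic coupling} $(\eta_t,\zeta_t)$, each ordered pair of neighbors $(x,y)$
has a Poisson clock of rate $p(x,y)$. When it rings, each of the two configurations
performs the jump from $x$ to $y$ if this jump is allowed. We write
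$\bL=\sum_{xy\in E}\bL_{xy}$ for the generator. For any initial law and $T>0$, put
\[
\av{f}:=\frac1T\int_0^T\mathbb E\big[f(\eta_t,\zeta_t)\big]\,dt .
\]
The same notation is used for a single process. By Dynkin's formula, every local
function $f$ satisfies
\begin{equation}\label{dynkin}
|\av{\bL f}|\le(\max f-\min f)/T .
\end{equation}

Let $\xi_x:=|\eta(x)-\zeta(x)|$, and say that $x$ carries a {\it discrepancy} if
$\xi_x=1$. Let $O_{xy}$ be the indicator of the event that $\eta(x)-\zeta(x)$ and
$\eta(y)-\zeta(y)$ are non-zero and have opposite signs. Suppose that $x\sim y$. If
$\xi_x=1$ and $\xi_y=0$, the discrepancy moves to $y$ and keeps its sign. This happens
at rate $p(x,y)$ if $y$ is empty, and at rate $p(y,x)$ if $y$ is occupied. If
$O_{xy}=1$, both discrepancies disappear at rate $p(x,y)+p(y,x)$. In the remaining
cases, the edge does not change $\xi$. Therefore
\begin{align}
\bL_{xy}(\xi_x+\xi_y)&\le-O_{xy}, \label{cons}\\
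\bL_{xy}\,\xi_x&\le(\xi_y-\xi_x)/d\qquad\text{if }\deg x=\deg y=d. \label{sym}
\end{align}
Every clock has rate at least $1/3$, and the clocks involving a given vertex have
total rate at most $4$. Thus $\bL\xi_y\ge\frac13\xi_x(1-\xi_y)-4\xi_y$, and
\eqref{dynkin} gives
\begin{equation}\label{harnack}
\av{\xi_x}\le13\av{\xi_y}+3/T,\qquad x\sim y .
\end{equation}

In the next two lemmas, $H$ is a hub of $G$ with parameters $(N,b)$, and $T\ge\sqrt N$.
The symbol $o(1)$ denotes a bound which tends to zero as $N\to\infty$. Apart from $N$,
it depends only on $b$ and, in Lemma \ref{local}, on $\ell$. It does not depend on the
initial law, on $T$, or on the rest of $G$.

For a contact $x$ whose neighbor outside $H$ is $z$, we put
\[
j_x:=\av{\bL_{xz}\,\xi_x}.
\]
The two clocks of the edge $xz$ have total rate at most one, so that $|j_x|\le1$.

\begin{lm}\label{hub}
For every contact $x$ of $H$,
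\[
\av{\xi_x}\le\av{|\rho_H(\eta)-\rho_H(\zeta)|}+C\max\{j_x,0\}+o(1).
\]
\end{lm}

\begin{proof}
We first show that
\begin{equation}\label{order}
\av{\rho_H(\xi)}\le\av{|\rho_H(\eta)-\rho_H(\zeta)|}+o(1).
\end{equation}
Let $\Sigma_k$ be the sum of $\av{O_{yy'}}$ over the ordered pairs at distance $k$ in
$H$. Applying \eqref{dynkin} and \eqref{cons} to $\sum_{y\in H}\xi_y$, we get
$\Sigma_1\le2(b+2N/T)$. Let $y$ and $y'$ be at distance $k\ge2$, and let $y_1$ be the
neighbor of $y$ on a geodesic to $y'$. Then
\[
\bL O_{y_1y'}\ge\tfrac13O_{yy'}(1-\xi_{y_1})-8O_{y_1y'},\qquad
O_{yy'}\,\xi_{y_1}\le O_{yy_1}+O_{y_1y'} .
\]
Hence $\av{O_{yy'}}\le25\av{O_{y_1y'}}+\av{O_{yy_1}}+3/T$. The degrees are bounded, so
induction gives $\Sigma_k/N=o(1)$ for every fixed $k$.

Let $\xi^+$ and $\xi^-$ be the positive and negative parts of $\eta-\zeta$. By the
spectral gap, for every $t>0$,
\[
\rho_H(\xi^+)\rho_H(\xi^-)\le\frac1{\sharp H}\sum_{y,y'\in H}q_t(y,y')\,
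\xi^+_y\xi^-_{y'}+e^{-\gamma t}.
\]
It follows that, for every $k$,
\[
\av{\rho_H(\xi^+)\rho_H(\xi^-)}\le\frac{\Sigma_1+\dots+\Sigma_k}{N}
+\mathbb P(\Pi_t>k)+e^{-\gamma t}.
\]
Letting $N$, $k$ and $t$ tend to infinity in this order, we see that the left-hand
side is $o(1)$. This proves \eqref{order}, because
\[
\rho_H(\xi)\le|\rho_H(\eta)-\rho_H(\zeta)|+2\big(\rho_H(\xi^+)\rho_H(\xi^-)\big)^{1/2}.
\]

We now apply \eqref{dynkin} to $\sum_{y\in H}w_x(y)\xi_y$. By \eqref{sym} and
\eqref{green1},
\[
-\frac KT\le\sum_{y\in H}q_K(x,y)\av{\xi_y}-\av{\xi_x}+\sum_{x'}w_x(x')\,j_{x'},
\]
where $x'$ runs over the $b$ contacts. Lemma \ref{green} and \eqref{order} complete
the proof.
\end{proof}

The following lemma is the local equilibrium estimate at the ends of the wires.

\begin{lm}\label{local}
Consider $M$ wires of type $d$ and length $\ell$ attached to $H$. Let $z^1,\dots,z^M$
be their ends adjacent to $H$, and put $\widehat\eta:=\frac3{dM}\sum_{i}\eta(z^i)$.
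Then, for every initial law,
\[
\av{|\widehat\eta-\psi_d(\rho_H(\eta))|}\le C\big(\ell^{-1}+M^{-1/2}\big)+o(1).
\]
\end{lm}

\begin{proof}
The interval $[0,T]$ is covered by at most $2T/\sqrt N$ intervals of length $\sqrt N$.
By the Markov property, we may therefore assume that $T=\sqrt N$ and that $\eta_0$ is
deterministic. Put $r:=\rho_H(\eta_0)$, and couple $\eta_t$ with a process $\zeta_t$
started from $\nu_r$. Particles enter or leave $H$ at total rate at most $b$, and
$\zeta_t$ has law $\nu_r$ at all times. Hence
\begin{equation}\label{lln}
\av{|\rho_H(\eta)-r|}\le\frac b{\sqrt N},\quad
\av{|\rho_H(\zeta)-r|}\le\frac1{\sqrt N},\quad
\av{|\widehat\zeta-\psi_d(r)|}\le\frac1{\sqrt M}.
\end{equation}

Take one of the wires, numbered so that $z_0$ is adjacent to the contact $x\in H$.
Give the weight $1-i/\ell$ to $z_i$ and to its leaf, if there is one. Let $f$ be the
weighted sum of $\xi$ over the wire. We use \eqref{sym} on the edges $z_iz_{i+1}$, and
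\eqref{cons} on the leaf edges and on $xz_0$. The edge from $z_\ell$ to the other hub
does not contribute. We obtain
\[
\bL f\le\bL_{xz_0}\xi_{z_0}+\frac{\xi_{z_\ell}-\xi_{z_0}}{d\ell}
\le-\bL_{xz_0}\xi_x+\frac1\ell .
\]
By \eqref{dynkin}, $j_x\le1/\ell+2(\ell+1)/T$. Lemma \ref{hub}, \eqref{lln} and
\eqref{harnack} now give $\av{\xi_{z_0}}\le C/\ell+o(1)$. Averaging over the wires, we
get $\av{|\widehat\eta-\widehat\zeta|}\le C/\ell+o(1)$. The assertion follows from
\eqref{lln}.
\end{proof}

\subsection{Choice of the scales}

Let $F_n$ be the set of vertices in the hubs of the layers $V_0,\dots,V_{n-1}$ and in
the wires of $A_0,\dots,A_{n-1}$. These finite sets increase to $S$. The outer vertex
boundary $\partial F_n$ consists of contacts of the layer $V_n$. Put
\[
\ep_n:=100^{-\sharp F_n},\qquad B_n:=\sum_{v\in V_n}b_v\ \ge\ \sharp V_n .
\]
Note that $\ep_{n+1}\le\ep_n/100$. For a function $h$ on $S$, we write $\rho_n(h)$ for
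the vector of its averages over the hubs of $V_n$.

\begin{pr}\label{scales}
The parameters can be chosen so that $(N_n)$ is increasing and the following hold for
all $n\ge0$.
\begin{enumerate}
\item[\rm(a)] $B_n\le\ep_n\sqrt{N_n}$, and the term $o(1)$ in Lemma \ref{hub} is at
most $\ep_n$ for the hubs of $V_n$.
\item[\rm(b)] For every initial law and every $T\ge\sqrt{N_{n+1}}$,
\[
\av{\|\rho_n-\Gamma_n(\rho_{n+1})\|}\le\ep_n .
\]
\item[\rm(c)] Let $r\in[0,1]$ and $\|h\|\le1$. Suppose that $h$ is $c_r$-harmonic on
$F_{n+1}$, and that on each hub of $V_{n+1}$ it is $c_r$-harmonic or constant. Then
\[
\|\rho_n(h)-\Lambda^r_n\rho_{n+1}(h)\|\le\ep_n ,
\]
and $|h(x)-\rho_{H_v}(h)|\le\ep_n$ for $v\in V_{n+1}$ and
$x\in H_v\cap\partial F_{n+1}$.
\end{enumerate}
\end{pr}

\begin{proof}
We choose the parameters in the order $\ell_0,M_0,N_0,\ell_1,M_1,N_1,\dots$. Thus
$\ep_n$ is known before $\ell_n$ is chosen, and $B_n$ is known before $N_n$ is chosen.
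In particular, (a) holds when $N_n$ is large. Put $g_n:=M_n/\ell_n$ and
\[
\delta_n:=\sharp A_n\big(\ell_n^{-1}+M_n^{-1/2}\big)+\sharp A_{n-1}\,g_{n-1}/g_n ,
\]
where the last term is absent for $n=0$. This number is as small as we wish if first
$\ell_n$ and then $M_n$ are large. We write $o_n(1)$ for a bound which depends only on
$\cC$, on $N_n$ and on the parameters preceding $N_n$, and which tends to zero as
$N_n\to\infty$. We shall bound the quantities in (b) and (c) in terms of
$C\delta_n+o_n(1)+o_{n+1}(1)$. This suffices, since each parameter is then subject to
finitely many conditions, all of which hold when it is large.

{\it Proof of} (b). Fix $v\in V_n$. Let $w=1$ on $H_v$. On a wire of length $\ell$
attached to $H_v$, numbered from the end adjacent to $H_v$, let $w=1-i/\ell$ at $z_i$
and at its leaf. Let $w=0$ elsewhere, and put $W:=\sum_yw(y)\eta(y)$. The function $w$
varies only across edges $xy$ whose endpoints have a common degree $d$. On such an
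edge, $L_{xy}\eta(x)=(\eta(y)-\eta(x))/d$. Hence each wire contributes
$(\eta(z_\ell)-\eta(z_0))/(d\ell)$ to $LW$, and
\begin{equation}\label{LW}
\frac3{g_n}LW=\sum_{a:\,a^-=v}\big(\widehat\eta_a^{\,+}-\widehat\eta_a^{\,-}\big)+R,
\qquad|R|\le2\,\sharp A_{n-1}\,g_{n-1}/g_n .
\end{equation}
Here $\widehat\eta_a^{\,\pm}$ is the quantity of Lemma \ref{local} for the wires of $a$
at the hub $H_{a^\pm}$, and $R$ collects the arcs with head $v$.

Put $u:=\rho_{H_v}(\eta)$, $\tau:=\Gamma_n(\rho_{n+1}(\eta))(v)$ and
\[
f:=\sharp H_v\,\big(W/\sharp H_v-\tau\big)^2 .
\]
We have $W/\sharp H_v=u+o_n(1)$, so that $0\le f\le8N_n$ for large $N_n$. Only jumps
along the wires attached to $H_v$ change $W$. The number of these edges does not
depend on $N_n$, and each change is at most one. Only jumps into or out of a hub of
$V_{n+1}$ change $\tau$. They have total rate at most $B_{n+1}$, leave $W$ unchanged,
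and change $\tau$ by at most $3/N_{n+1}$. Consequently,
\[
Lf=2(u-\tau)LW+o_n(1)+o_{n+1}(1)
\]
uniformly in $\eta$. By \eqref{dynkin}, $|\av{Lf}|\le8N_n/\sqrt{N_{n+1}}$. Thus
\eqref{LW} and Lemma \ref{local} yield
\[
\Big\langle(\tau-u)\sum_{a:\,a^-=v}
\big\{\psi_{d(a)}(\rho_{H_{a^+}})-\psi_{d(a)}(u)\big\}\Big\rangle_T
\le C\delta_n+o_n(1)+o_{n+1}(1).
\]
By \eqref{kirchhoff}, the sum equals $\sum_a\{\psi_{d(a)}(\tau)-\psi_{d(a)}(u)\}$.
Since $\psi_d'\ge1$, the left-hand side is at least $\av{(\tau-u)^2}$. We obtain (b) by
taking square roots and summing over $v\in V_n$.

{\it Proof of} (c). On a wire of type $d$ and length $\ell$ in $F_{n+1}$, the function
$h$ takes the same value at a leaf as at its neighbor, and it is affine along the
path. The current through the wire is
\[
\theta_d(r)^2\big(h(z_\ell)-h(z_0)\big)/\ell ,
\]
whose modulus is at most $C/\ell$. The same current passes through the two edges which
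join the wire to its hubs. Hence $h$ varies by at most $C/\ell$ across these edges.

Let $x$ be a contact of a hub $H$ at which a wire of $A_n$ is attached. Suppose that
$h$ is $c_r$-harmonic on $H$. Then $\Delta_Hh$ vanishes off the contacts,
$\|\Delta_Hh\|\le2$, and $|\Delta_Hh(x)|\le C/\ell_n$. By \eqref{green1},
\[
h(x)=\sum_{y\in H}q_K(x,y)h(y)-\sum_{y\in H}w_x(y)\Delta_Hh(y).
\]
Lemma \ref{green} gives $|h(x)-\rho_H(h)|\le C/\ell_n+o_n(1)+o_{n+1}(1)$. This bound is
trivial if $h$ is constant on $H$. It proves the second assertion of (c).

Finally, the total current into $H_v$ vanishes for $v\in V_n$. Dividing it by $g_n$
and using the preceding bounds, we obtain
\[
\Big|\sum_{a:\,a^-=v}\theta_{d(a)}(r)^2\big(\rho_{H_{a^+}}(h)-\rho_{H_v}(h)\big)\Big|
\le C\delta_n+o_n(1)+o_{n+1}(1).
\]
All bounds are uniform in $r$ and $h$, and the first assertion follows.
\end{proof}

\subsection{Characterization of the stationary measures}

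From now on, the parameters are those of Proposition \ref{scales}. For a configuration
$\eta$, define $\sigma(\eta)=(\sigma_n(\eta))_{n\ge0}$ by
\[
\sigma_n(\eta):=\limsup_{k\to\infty}\Gamma_{n,k}(\rho_k(\eta)),
\]
where the upper limit is taken coordinatewise. The map $\sigma$ is measurable and order
preserving.

\begin{lm}\label{label}
Let $\mu\in\cI$. Then $\sigma\in\cS(\cC)$ $\mu$-almost surely. For $\bs\in\cS(\cC)$,
we have $\mu(\sigma=\bs)=1$ if and only if
\begin{equation}\label{close}
\int\|\rho_n-s_n\|\,d\mu\le2\ep_n\qquad\text{for all }n\ge0 .
\end{equation}
If $\mu\in\cI_e$, then $\mu(\sigma=\bs)=1$ for some $\bs\in\cS(\cC)$.
\end{lm}

\begin{proof}
By \eqref{gamma} and Proposition \ref{scales}(b),
\[
\int\|\Gamma_{n,k}(\rho_k)-\Gamma_{n,k+1}(\rho_{k+1})\|\,d\mu\le3^{k-n}\ep_k,
\qquad k\ge n .
\]
The sum of these bounds is at most $2\ep_n$. Hence $\Gamma_{n,k}(\rho_k)$ converges to
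$\sigma_n$ almost surely and in $L^1(\mu)$, and
$\int\|\rho_n-\sigma_n\|\,d\mu\le2\ep_n$. By continuity,
$\sigma_n=\Gamma_n(\sigma_{n+1})$ almost surely. This proves the first assertion and
the necessity of \eqref{close}. Sufficiency follows from
$\|\Gamma_{n,k}(\rho_k)-s_n\|\le3^k\|\rho_k-s_k\|$ and $3^k\ep_k\to0$.

For the process started from $\mu$, Proposition \ref{scales}(a) gives
\[
\mathbb E\,\big\|\Gamma_{n,k}(\rho_k(\eta_t))-\Gamma_{n,k}(\rho_k(\eta_0))\big\|
\le3^kB_kt/N_k\le3^k\ep_kt .
\]
Thus $\sigma(\eta_t)=\sigma(\eta_0)$ almost surely for every $t$. Consequently, $\mu$
remains stationary when it is conditioned on an event of positive probability
determined by $\sigma$. If $\mu$ is extremal, all such events are trivial.
\end{proof}

\begin{lm}\label{unique}
For every $\bs\in\cS(\cC)$, there is exactly one $\mu_{\bs}\in\cI$ with
$\mu_{\bs}(\sigma=\bs)=1$. If $\bs\le\bs'$, then $\mu_{\bs}\le\mu_{\bs'}$.
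\end{lm}

\begin{proof}
We first prove uniqueness. Suppose that $\mu,\mu'\in\cI$ both satisfy \eqref{close}. A
limit of time averages of the basic coupling started from $\mu\otimes\mu'$ is
stationary and has marginals $\mu$ and $\mu'$. We take it as the initial law. Then
$\av{\cdot}$ does not depend on $T$, and the terms containing $1/T$ in \eqref{dynkin}
and \eqref{harnack} can be dropped.

Fix $y\in S$, take $n$ with $y\in F_n$, and let $F$ be the connected component of
$F_n$ containing $y$. Every edge leaving $F$ joins the end $z$ of a wire to a contact
$x$ of the layer $V_n$, and there is at least one such edge. Summing over these edges
and using \eqref{cons} twice, we get
\[
0=\Big\langle\bL\sum_{y'\in F}\xi_{y'}\Big\rangle_T
\le\sum_{zx}\av{\bL_{xz}\,\xi_z}\le-\sum_{zx}j_x .
\]
Hence $j_x\le0$ for at least one of these contacts. For this $x$, Lemma \ref{hub},
Proposition \ref{scales}(a) and \eqref{close} give $\av{\xi_x}\le5\ep_n$. The distance
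from $y$ to $x$ is at most $\sharp F_n$. By \eqref{harnack},
\[
\av{\xi_y}\le5\cdot13^{\sharp F_n}\ep_n=5\,(13/100)^{\sharp F_n}.
\]
Letting $n\to\infty$, we find $\av{\xi_y}=0$ for every $y$. Thus $\mu=\mu'$.

We next prove existence. Start the process from the product measure which has density
$s_k(v)$ on $H_v$ for $v\in V_k$, and density zero elsewhere. Let $\mu^k$ be its law
averaged over $[0,\sqrt{N_k}]$, and put $e_n:=\int\|\rho_n-s_n\|\,d\mu^k$. As in
\eqref{lln},
\[
e_k\le(\sharp V_k+B_k)/\sqrt{N_k}\le2\ep_k .
\]
For $n<k$, Proposition \ref{scales}(b) and \eqref{gamma} give $e_n\le\ep_n+3e_{n+1}$.
By backward induction, $e_n\le2\ep_n$ for all $n\le k$. Every limit point of $(\mu^k)$
is therefore stationary and satisfies \eqref{close}. By uniqueness, $\mu^k$ converges
to $\mu_{\bs}$. The initial laws are increasing in $\bs$, and so are the measures
$\mu^k$ and their limit.
\end{proof}

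\subsection{Proof of the main results}

\begin{proof}[{\bfseries Proof of Theorem \ref{real}}]
We begin with (ii). By Lemmas \ref{label} and \ref{unique}, every extremal stationary
measure is one of the $\mu_{\bs}$. Conversely, suppose that $\mu_{\bs}$ is a proper
convex combination of two stationary measures. Both are carried by $\{\sigma=\bs\}$,
and hence both equal $\mu_{\bs}$. Thus $\bs\mapsto\mu_{\bs}$ is a bijection onto
$\cI_e$. Its graph is the closed subset of the compact space $\cS(\cC)\times\cI$
defined by \eqref{close}, so it is a homeomorphism. It preserves the order by Lemma
\ref{unique}. Its inverse does so too, because ordered measures admit an ordered
coupling and $\sigma$ is order preserving. The measure $\nu_r$ satisfies \eqref{close}
with $\bs\equiv r$, since $\sharp V_n/\sqrt{N_n}\le\ep_n$.

Suppose that $\mu_{\bs}$ is reversible. For a finite connected set $F\subset S$,
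detailed balance shows that the function
\[
\omega\longmapsto\mu_{\bs}(\eta|_F=\omega)\prod_{x\in F}(\deg x)^{-\omega(x)},
\qquad\omega\in\{0,1\}^F,
\]
is invariant under exchanges along the edges of $F$. It is then invariant under all
permutations of $F$. In particular, all vertices of degree three have the same mean
occupation $r$. By \eqref{close}, $\|s_k-r\|\le2\ep_k$. The first inequality of
\eqref{gamma} gives $\|s_n-r\|\le2\ep_k$ for all $k\ge n$. Hence $\bs\equiv r$.

We turn to (i). Let $h\in\cH_r(G)$. The matrices $\Lambda_n^r$ are stochastic. By
Proposition \ref{scales}(c), the limits
\[
(\Theta h)_n:=\lim_{k\to\infty}\Lambda^r_{n,k}\,\rho_k(h)
\]
exist, and $\|\rho_n(h)-(\Theta h)_n\|\le2\ep_n\|h\|$. This defines a linear, order
preserving map $\Theta:\cH_r(G)\to\cH_r(\cC)$ which fixes the constants. If
$\Theta h\ge0$, then the second assertion of Proposition \ref{scales}(c) gives
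$h\ge-(\ep_{n-1}+2\ep_n)\|h\|$ on $\partial F_n$. By the maximum principle, $h\ge0$.
In particular, $\Theta$ is injective.

To see that $\Theta$ is onto, let $(h_n)\in\cH_r(\cC)$ be bounded by one. Let $h^k$ be
the function which equals $h_k(v)$ on $H_v$ for $v\in V_k$, is $c_r$-harmonic on
$F_k$, and vanishes elsewhere. Then $\|h^k\|\le1$, and Proposition \ref{scales}(c)
gives $\|\rho_n(h^k)-h_n\|\le2\ep_n$ for $n\le k$. A pointwise limit point $h$ of
$(h^k)$ belongs to $\cH_r(G)$ and satisfies the same bounds. Hence $\Theta h=(h_n)$.
\end{proof}

\begin{proof}[{\bfseries Proof of Theorem \ref{main}}]
Apply Theorem \ref{real} to the circuit of Theorem \ref{circuit}(i).
\end{proof}

\begin{proof}[{\bfseries Proof of Corollary \ref{co1}}]
The graph $\mathbb Z$ has the Liouville property, whereas $\cH(\mathbb T)$ is infinite
dimensional for the $3$-regular tree $\mathbb T$. In Theorem \ref{main}, take
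$(G_1,G_2)=(\mathbb Z,\mathbb T)$ for (i) and $(G_1,G_2)=(\mathbb T,\mathbb Z)$ for
(ii).
\end{proof}

\begin{proof}[{\bfseries Proof of Corollary \ref{co2}}]
Apply Theorem \ref{real} to the circuit of Theorem \ref{circuit}(ii). If $[r,r']$ meets
$U$, there is a non-constant $\bs$ with values in $[r,r']$, and $\mu_{\bs}$ has the
required properties. Suppose that $[r,r']$ does not meet $U$, and let $\mu\in\cI$
satisfy $\nu_r\le\mu\le\nu_{r'}$. Then $r\le\sigma\le r'$ $\mu$-almost surely, so that
$\sigma$ is almost surely a constant orbit. By Choquet's theorem, $\mu$ is a mixture of
the measures $\mu_{\bs}$, and the mixing measure is necessarily the law of $\sigma$.
Hence $\mu$ is a mixture of the measures $\nu_u$, $r\le u\le r'$, and it is reversible.
\end{proof}

\section{Construction of the circuits}

In this section, we prove Theorem \ref{circuit}. We first construct a device which
selects one of two inputs according to their size. From many such devices we obtain a
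switch which separates the Kirchhoff equation from its linearizations. We then combine
infinitely many switches.

A {\it module} is defined like a circuit, but with finitely many layers
$V_0,\dots,V_k$, with no arcs leaving $V_k$, and with no requirement of connectedness.
It {\it computes} the map $\Gamma_{0,k}$ from its inputs, indexed by $V_k$, to its
outputs, indexed by $V_0$. Since $\psi_3(r)=r$, a vertex whose outgoing arcs all have
type $3$ computes a convex combination. Any rational weights can be obtained in this
way. In particular, a single arc copies a value from one layer to the preceding one.
Thus modules can be run in parallel and composed, and an input can be used several
times. We discard any vertex, other than an input, which cannot be reached from an
output.

If a module computes a scalar function $Z(X,Y)$, then $Z$ is smooth and non-decreasing
in each variable, and $Z(X,Y)$ lies between $X$ and $Y$. Its partial derivatives
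$\partial_1Z(r,r)$ and $\partial_2Z(r,r)$ are non-negative and sum to one.

\subsection{A selector}

For $X,Y\in[0,1]$, define $m(X,Y)$ by $\theta_2(m(X,Y))^2=\theta_2(X)\theta_2(Y)$. This
function is increasing in each variable. Since $(\log\theta_2)'\in[1/3,1/2]$ on
$[0,1]$, the point $m(X,Y)$ lies in the middle third of the interval between $X$ and
$Y$.

\begin{lm}\label{selector}
For $t\in[0,1]$ and $\beta\in(0,1)$, there is a module computing a function $S_t(X,Y)$
with the following properties.
\begin{enumerate}
\item[\rm(a)] If $m(Y,\max\{X,Y\})\le t-\beta$, then $|S_t(X,Y)-Y|\le\beta|X-Y|$.
\item[\rm(b)] If $m(X,\min\{X,Y\})\ge t+\beta$, then $|S_t(X,Y)-X|\le\beta|X-Y|$.
\end{enumerate}
In particular, $\partial_1S_t(r,r)\le\beta$ for $r<t-\beta$, and
$\partial_2S_t(r,r)\le\beta$ for $r>t+\beta$.
\end{lm}

\begin{proof}
The function $\pi(r):=\theta_2(r)^2/(1+\theta_2(r)^2)$ is defined and strictly
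increasing on $[-1,2]$, with values in $(0,1)$. Take a large integer $k$, and consider
the vertices $(i,j)$ with $0\le j\le i\le k$. For $i<k$, draw an arc of type $2$ from
$(i,j)$ to $(i+1,j+1)$ and an arc of type $3$ from $(i,j)$ to $(i+1,j)$. Let $(k,j)$
copy $X$ if $j>\pi(t)k$, and copy $Y$ otherwise. Write $u_{i,j}$ for the value at
$(i,j)$, and put $S_t(X,Y):=u_{0,0}$. Equation \eqref{kirchhoff} reads
\begin{equation}\label{scheme}
\psi_2(u_{i,j})+u_{i,j}=\psi_2(u_{i+1,j+1})+u_{i+1,j}.
\end{equation}

Let $R:=Y$ in case (a) and $R:=X$ in case (b). Put
\[
e_{i,j}:=|\psi_2(u_{i,j})-\psi_2(R)|+|u_{i,j}-R|,\qquad
\pi_{i,j}:=\pi\big(m(u_{i,j},R)\big).
\]
By \eqref{secant}, the first summand of $e_{i,j}$ equals $\pi_{i,j}e_{i,j}$. All values
lie between $X$ and $Y$, so the differences $u_{i,j}-R$ have a common sign. Hence
\eqref{scheme} becomes
\[
e_{i,j}=\pi_{i+1,j+1}\,e_{i+1,j+1}+(1-\pi_{i+1,j})\,e_{i+1,j}.
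\]
Consider the walk which moves from $(i,j)$ to $(i-1,j-1)$ with probability $\pi_{i,j}$
and to $(i-1,j)$ otherwise, and which is killed when it leaves the triangle. Let $P_j$
be the probability that it reaches $(0,0)$ from $(k,j)$. Iterating the last identity,
we get $e_{0,0}=\sum_jP_je_{k,j}$. To reach $(0,0)$ from $(k,j)$, the walk must make
exactly $j$ diagonal steps among its $k$ steps.

In case (a), we have $\pi_{i,j}\le\pi(t-\beta)$ everywhere, and $e_{k,j}=0$ unless
$j>\pi(t)k$. In case (b), we have $\pi_{i,j}\ge\pi(t+\beta)$ everywhere, and
$e_{k,j}=0$ unless $j\le\pi(t)k$. We compare the number of diagonal steps with a
binomial variable and apply Hoeffding's inequality. In both cases, $P_j\le e^{-ck}$
whenever $e_{k,j}\ne0$, where $c>0$ depends only on $t$ and $\beta$. Therefore
\[
|S_t(X,Y)-R|\le e_{0,0}\le4(k+1)e^{-ck}|X-Y| ,
\]
which gives (a) and (b) for large $k$. The bounds on the derivatives follow by letting
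one input tend to $r$ while the other equals $r$.
\end{proof}

Equation \eqref{scheme} is a monotone scheme for a scalar conservation law, and the
conditions involving $m(X,Y)$ correspond to the Rankine--Hugoniot speed of a shock.
Thus the selector also works when its inputs lie on opposite sides of $t$. This
behavior cannot be seen in the linearizations, and we exploit it next.

\subsection{A switch}

\begin{lm}\label{switch}
For every $\ep\in(0,1)$, there is a module computing a function $Z$ such that
\[
|Z(X,Y)-Y|\le\ep\quad\text{and}\quad\partial_2Z(r,r)\le\ep
\qquad\text{for all }X,Y,r\in[0,1].
\]
\end{lm}

\begin{proof}
Choose $\delta\le\ep/12$ with $1/\delta\in\mathbb N$, and use Lemma \ref{selector} with
$\beta:=\delta^2$. Note that $2\beta<\delta$. For $\delta\le t\le1-\delta$, define
\[
D_t(X,Y):=S_t\big(S_{t-\delta}(X,Y),\,X\big),\qquad
U_t(X,Y):=S_t\big(X,\,S_{t+\delta}(Y,X)\big).
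\]
At the point $(r,r)$, the chain rule gives
$\partial_2D_t=\partial_1S_t\,\partial_2S_{t-\delta}$ and
$\partial_2U_t=\partial_2S_t\,\partial_1S_{t+\delta}$. Since $2\beta<\delta$, for every
$r$ one factor in each product is at most $\beta$. Hence
\begin{equation}\label{lin}
\partial_2D_t(r,r)\le\beta,\qquad\partial_2U_t(r,r)\le\beta,\qquad0\le r\le1 .
\end{equation}

We claim that
\begin{align}
D_t(X,Y)&\le t+\delta\qquad\text{if }X\le t+2\delta\text{ and }Y\le t-10\delta,
\label{down}\\
U_t(X,Y)&\ge t-\delta\qquad\text{if }X\ge t-2\delta\text{ and }Y\ge t+10\delta.
\label{up}
\end{align}
For \eqref{down}, we may assume that $X>t+\delta$, as the output lies between the
inputs. Then $m(X,Y)\le\frac23X+\frac13Y\le t-2\delta$. Lemma \ref{selector}(a) gives
$S_{t-\delta}(X,Y)\le Y+\beta\le t+\beta$. By monotonicity and Lemma
\ref{selector}(b),
\[
D_t(X,Y)\le S_t(t+\beta,X)\le t+2\beta\le t+\delta .
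\]
For \eqref{up}, we may assume that $X<t-\delta$. Then
$m(X,Y)\ge\frac23X+\frac13Y\ge t+2\delta$, and Lemma \ref{selector}(b) gives
$S_{t+\delta}(Y,X)\ge Y-\beta\ge t-\beta$. By monotonicity and Lemma
\ref{selector}(a), $U_t(X,Y)\ge S_t(X,t-\beta)\ge t-2\beta$. The claim is proved.

Starting from $X$, apply successively the maps $D_t(\cdot,Y)$ for
$t=1-2\delta,1-3\delta,\dots,10\delta$, and then the maps $U_t(\cdot,Y)$ for
$t=2\delta,3\delta,\dots,1-10\delta$. Let $Z(X,Y)$ be the result. There are at most
$2/\delta$ steps, so \eqref{lin} gives $\partial_2Z(r,r)\le2\beta/\delta\le\ep$.

By \eqref{down} and induction, the value after the step $D_t$ is at most $t+\delta$ as
long as $t\ge Y+10\delta$. The last such $t$ is smaller than $Y+11\delta$. If there is
no such $t$, then $Y+12\delta>1$. In either case, the value is at most $Y+12\delta$ at
some stage. It remains so afterwards, because every step produces a value between the
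preceding one and $Y$. In the same way, \eqref{up} shows that the final value is at
least $Y-12\delta$. Thus $|Z(X,Y)-Y|\le12\delta\le\ep$.
\end{proof}

\subsection{Proof of Theorem \ref{circuit}}

We need the following version of Brown's approximation theorem for inverse limits
\cite{Bro60}.

\begin{lm}\label{brown}
Let $J$ be a compact interval, let $W_0,W_1,\dots$ be finite sets, and let $Q_j$ be a
stochastic matrix indexed by $W_j\times W_{j+1}$. Let
$\Phi_j:J^{W_{j+1}}\to J^{W_j}$ be order preserving maps which fix the constants and
are $\lambda_j$-Lipschitz, where $\lambda_j\ge1$. Suppose that
\[
\sup_s\|\Phi_j(s)-Q_js\|\le\beta_j:=2^{-j}/(\lambda_0\cdots\lambda_{j-1}),
\qquad j\ge0 .
\]
Then the formula $a_i=\lim_{j\to\infty}Q_{i,j}s_j$ defines an order homeomorphism from
the set of orbits $(s_j)$ of $(\Phi_j)$ onto the set of $J$-valued orbits $(a_j)$ of
$(Q_j)$. It fixes the constants.
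\end{lm}

\begin{proof}
For an orbit $(s_j)$ of $(\Phi_j)$, we have
$\|Q_{i,j+1}s_{j+1}-Q_{i,j}s_j\|\le\beta_j$. Hence the limit exists, uniformly over all
orbits, and $\|a_j-s_j\|\le2\beta_j$. The resulting map takes values in the orbits of
$(Q_j)$, is continuous and order preserving, and fixes the constants. Moreover,
$\|s_i-\Phi_{i,j}(a_j)\|\le2^{1-j}$, so that $s_i=\lim_j\Phi_{i,j}(a_j)$. Thus the map
is injective, and its inverse preserves the order.

Let $(a_j)$ be any $J$-valued orbit of $(Q_j)$. Backward induction on $i$ gives
$\|\Phi_{i,j}(a_j)-a_i\|\le2\beta_i$ for $i\le j$. A subsequential limit as
$j\to\infty$ is an orbit $(s_i)$ of $(\Phi_j)$ with $\|s_i-a_i\|\le2\beta_i$, and its
image is $(a_j)$. The map is therefore a continuous bijection between compact spaces.
\end{proof}

\begin{proof}[{\bfseries Proof of Theorem \ref{circuit}(i)}]
For $l=1,2$, fix a root in $G_l$, and let $W^l_j$ be the sphere of radius $j$ around
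it. For $x\in W^l_j$ and $y\in W^l_{j+1}$, let $P^l_j(x,y)$ be the probability that the
simple random walk from $x$ first enters $W_{j+1}^l$ at $y$. The restrictions of a
harmonic function to the spheres form an orbit of $(P_j^l)$. Conversely, let $(h_j)$ be
an orbit. The harmonic extensions of $h_j$ to the balls of radius $j$ are consistent,
and they define a harmonic function with these restrictions. Thus $\cH(G_l)$ is the
space of bounded orbits of $(P^l_j)$.

Let $W_j$ be the disjoint union of $W_j^1$ and $W_j^2$. Extend $P^l_j$ to a stochastic
matrix indexed by $W_j\times W_{j+1}$, by adding zero columns and repeating one of its
rows. This only adds to each orbit some copies of its own coordinates, so the
identification with $\cH(G_l)$ remains valid.

We construct modules computing maps $\Phi_j:[0,1]^{W_{j+1}}\to[0,1]^{W_j}$ by
induction. Suppose that $\Phi_0,\dots,\Phi_{j-1}$ are given, with Lipschitz constants
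$\lambda_0,\dots,\lambda_{j-1}\ge1$, and define $\beta_j$ as in Lemma \ref{brown}. Take
stochastic matrices $\widetilde P^1_j$ and $\widetilde P^2_j$ with positive rational
entries, take $Z$ from Lemma \ref{switch}, and put
\[
\Phi_j(s)(x):=Z\big((\widetilde P^1_js)(x),\ (\widetilde P^2_js)(x)\big),
\qquad x\in W_j .
\]
The Jacobian of $\Phi_j$ at the constant $r$ is the stochastic matrix
\[
\Psi_j^r=\big(1-\partial_2Z(r,r)\big)\widetilde P^1_j
+\partial_2Z(r,r)\,\widetilde P^2_j .
\]
If $\widetilde P^l_j$ is close enough to $P_j^l$, and $\ep$ in Lemma \ref{switch} is
small enough, then
\[
\sup_{0\le s\le1}\|\Phi_j(s)-P^2_js\|\le\beta_j,\qquad
\sup_{0\le r\le1}\ \sup_{\|h\|\le1}\|\Psi_j^rh-P^1_jh\|\le\beta_j .
\]

Let $\cC$ be the concatenation of these modules. Every vertex of $W_j$ is joined by a
path to every vertex of $W_{j+1}$, and every other vertex is joined to some $W_j$.
Hence $\cC$ is connected. Restriction to the layers $W_j$ identifies $\cS(\cC)$ with
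the set of orbits of $(\Phi_j)$. By the chain rule, it also identifies $\cH_r(\cC)$
with the space of bounded orbits of $(\Psi^r_j)$.

Lemma \ref{brown} with $J=[0,1]$ and $Q_j=P^2_j$ gives the assertion on $\cS(\cC)$. For
fixed $r$, we apply the same lemma to the maps $\Psi_j^r$, with $J=[-1,1]$ and
$Q_j=P_j^1$. The resulting bijection between the unit balls is given by a linear
formula. It extends to an isomorphism $\cH_r(\cC)\cong\cH(G_1)$.
\end{proof}

\begin{proof}[{\bfseries Proof of Theorem \ref{circuit}(ii)}]
Choose sets $K_j\subset U$, $j\ge0$, each a finite union of disjoint non-degenerate
closed intervals, such that every compact subset of $U$ lies in $K_j$ for all large
$j$. Fix $j$, and let $t_1<\dots<t_{2k}$ be the endpoints of these intervals, where
$k=0$ is allowed. Choose $\beta\in(0,1)$ so that $(2k+1)\beta\le2^{-j}$ and the
$\beta$-neighborhood of $K_j$ lies in $U$. With the selectors of Lemma \ref{selector},
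put $Z_0:=Y$ and
\[
Z_i:=S_{t_i}(X,Z_{i-1})\quad\text{for odd }i,\qquad
Z_i:=S_{t_i}(Y,Z_{i-1})\quad\text{for even }i .
\]
Let $\Phi_j(X,Y):=(Z_{2k},Y)$, and let $\cC$ be the concatenation of these modules. In
every module, both outputs are joined to the second input. Hence $\cC$ is connected.

Suppose that $X$ and $Y$ lie in an interval $J$ whose distance from every $t_i$ is at
least $\beta$. All the $Z_i$ then lie between $X$ and $Y$. Up to an error
$\beta|X-Y|$, a selector whose threshold is to the left of $J$ returns its first input,
and any other selector returns its second input. Therefore
\begin{equation}\label{window}
\begin{aligned}
|Z_{2k}-X|&\le2^{-j}|X-Y|&&\text{if }J\subset K_j,\\
|Z_{2k}-Y|&\le2^{-j}|X-Y|&&\text{if }J\cap K_j=\emptyset .
\end{aligned}
\end{equation}

Assume that $[r,r']\cap U=\emptyset$, and let $(X_j,Y_j)_{j\ge0}$ be an orbit of
$(\Phi_j)$ with values in $[r,r']$. By \eqref{window}, $|X_j-Y_j|\le2^{-j}$. All values
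in the earlier layers lie between $X_j$ and $Y_j$. Hence the orbit is constant.

Assume instead that $[r,r']$ meets $U$. Choose $J=[y,x]\subset U\cap[r,r']$ with $y<x$.
There is $j_0\ge1$ such that, for $j\ge j_0$, the interval $J$ lies in $K_j$ and has
distance at least $2^{-j}$ from its endpoints. By \eqref{window}, for $j>j_0$ the two
coordinates of $\Phi_{j_0,j}(x,y)$ differ by at least
$(x-y)\prod_{i\ge1}(1-2^{-i})>0$. A subsequential limit of $(\Phi_{i,j}(x,y))_{i\le j}$
as $j\to\infty$ is thus a non-constant orbit with values in $J$. This completes the
proof.
\end{proof}

\end{document}
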